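\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Dz}{\mathsf D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Lipschitz metric with linear growth]{A Lipschitz metric with linear growth for the Camassa--Holm equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that conservative solutions of the Camassa--Holm equation on the line separate at most linearly in time, uniformly over all data of bounded energy. This yields a metric $d_*$, dominated by the $H^1$ distance, for which $d_*(u(t),v(t))\le(1+t)\,d_*(u_0,v_0)$. The linear rate is optimal, and it replaces the factor $e^{Ct}$ of the earlier Lipschitz metrics. We also show that the solution map is Lipschitz from $H^1$ to $L^2$ with a constant that grows at most quadratically.
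\end{abstract}
\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation \cite{CH},
\[
u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}=0,
\]
is a completely integrable model for waves on shallow water. Its solutions can break in finite time, and energy may then concentrate on a set of measure zero. This happens, for instance, when a peakon $ce^{-|x-ct|}$ collides with one of opposite sign. The conservative solutions of Bressan and Constantin \cite{BC} and of Holden and Raynaud \cite{HR} retain this energy. They satisfy
\begin{equation}\label{eq:CH}
u_t+uu_x+P_x=0,\quad \mu_t+(u\mu)_x=(u^3-2Pu)_x,\quad P=\tfrac14e^{-|\cdot|}*(u^2dx+\mu),
\end{equation}
and form a semigroup $T_t$ on the set $\D$ of pairs $(u,\mu)$, where $u\in H^1(\R)$ and $\mu=(u^2+u_x^2)\,dx+\mu_s$ with $\mu_s\ge0$ finite and singular. The subsets $\D^M$ where $\mu(\R)\le M$ are invariant.

We ask how fast two such solutions can separate. Since $T_t$ is discontinuous in $H^1$, the answer is usually phrased in terms of a specially designed metric. Bressan and Fonte \cite{BF} constructed one in the periodic case, lying between the $L^1$ and $H^1$ distances. Grunert, Holden, and Raynaud used Lagrangian coordinates, in the periodic case \cite{GHR1} and on the line \cite{GHR}. Carrillo, Grunert, and Holden \cite{CGH} gave a metric of Wasserstein type. In each case the Lipschitz constant is $e^{Ct}$, so that data at distance $\delta$ are controlled up to times of order $\log(1/\delta)$. Inverse spectral theory gives continuity of the flow \cite{E,EK2}, and orbital stability is known near special solutions such as the peakon \cite{GLW}. We are not aware of an earlier subexponential bound for general data.

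Here we determine the correct rate. For two initial states in $\D^M$, put
\begin{equation}\label{eq:delta}
\delta^2=\|u_0-\tilde u_0\|_{H^1}^2+\int\big(\sqrt{d\mu_{0,s}}-\sqrt{d\tilde\mu_{0,s}}\big)^2 .
\end{equation}
The last term is the squared Hellinger distance, and it is absent for ordinary $H^1$ data. We prove in Theorem \ref{th:main} that, for every interval $J$ and all $t\ge0$,
\begin{equation}\label{eq:intro}
\Big|\int_J(u-\tilde u)(t,x)\,dx\Big|\le C\big(1+\sqrt M\,t+|J|^{1/2}\big)\,\delta,
\end{equation}
with an absolute constant $C$. In particular, the solutions stay uniformly close for times $o(1/\delta)$. Two peakons of different heights show that this cannot be improved. From \eqref{eq:intro} we obtain a single metric $d_*$ on all of $\D$, dominated by $\delta$ on each $\D^M$, for which $T_t$ has Lipschitz constant $1+t$ (Theorem \ref{th:metric}). The metric is defined through the flow, and all the work lies in its comparison with $\delta$.

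We also bound $\|(u-\tilde u)(t)\|_{L^2}$ by $C(1+\sqrt M\,t)^2\delta$. We do not know whether this exponent can be lowered to one. It can if the initial momenta $\omega=u-u_{xx}$ are compared in total variation. Our proof uses integrability, so unlike that of \cite{GHR} it does not extend to the hyperelastic-rod equation.

The argument runs as follows. By density it suffices to treat multipeakons, with constants independent of the number of peaks. The derivative of the flow is a contour integral, in the spectral parameter, of a squared product $G_+^2$ of Jost solutions. This is exponentially large on part of the contour. There we exchange it for a second product $G_-^2$, which is small, and we move the contour to within an angle $1/t$ of the spectrum. The exchange forces us to integrate $(G_--G_+)^2$ across the real axis, where there may be arbitrarily many, arbitrarily close eigenvalues. The main step, Proposition \ref{prop:key}, controls these crossings by counting nonreal zeros.

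Several ingredients are known. The spectral theory of multipeakons is due to Beals, Sattinger, and Szmigielski \cite{BSS} and, through collisions, to Eckhardt and Kostenko \cite{EK}. For the Herglotz property of the Green's function see \cite{E}, and for squared eigenfunctions see \cite{CGI}. The reciprocal of the diagonal Green's function is used as a conserved density by Killip and Vi\c san \cite{KV}. Choosing the small exponential on each part of a contour is the idea behind the method of Deift and Zhou \cite{DZ}.

In Section \ref{sec:top} we relate $d_*$ to uniform and weak convergence. In estimates, $C$ and $c$ denote positive absolute constants.

\section{The Lax pair in Lagrangian coordinates}

If $(u,\mu)$ is a solution, so is $(\lambda u(\lambda t),\lambda^2\mu(\lambda t))$. We therefore assume $\mu(\R)\le1$ until Section \ref{sec:metric}. Then $u^2\le\frac12$ and $|P_x|\le P\le\frac12$.

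We recall the construction in \cite{HR}; see also \cite[Sections 2 and 4]{GHR}. A conservative solution is given by $u\circ y=U$ and $\mu=y_\#dH$. Here $y$ and $H$ are nondecreasing in the label $\xi$, and $X=(y,U,H)$ is $C^1$ in time with values in $H^1_{\rm loc}$ and solves
\begin{equation}\label{eq:lag}
y_t=U,\qquad U_t=-Q,\qquad H_t=U^3-2PU,
\end{equation}
with $P(\xi)=\frac14\int e^{-|y(\xi)-y(\eta)|}(U^2dy+dH)(\eta)$. The function $Q$ is the same integral with the extra factor $\sign(\eta-\xi)$. Moreover $y_\xi H_\xi=y_\xi^2U^2+U_\xi^2$. The solution does not depend on the labeling, and one may always take $y+H=\xi$ initially.

\begin{lemma}\label{lem:cont}
Two solutions of \eqref{eq:lag} satisfy $\|X(t)-\tilde X(t)\|_{L^\infty}\le e^{Ct}\|X(0)-\tilde X(0)\|_{L^\infty}$. If $u_n(0)\to u(0)$ uniformly and $\mu_n(0)\to\mu(0)$ narrowly, then $u_n\to u$ uniformly on $[0,T]\times\R$ for every $T$.
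\end{lemma}

\begin{proof}
Let $\kappa(\eta)$ be the kernel of $P$ or $Q$. Four times the difference for the two solutions is
\[
\int(\kappa-\tilde\kappa)(U^2dy+dH)+\int\tilde\kappa\,(U^2-\tilde U^2)\,d\tilde y+\int\tilde\kappa\,U^2d(y-\tilde y)+\int\tilde\kappa\,d(H-\tilde H).
\]
We have $|\kappa-\tilde\kappa|\le2\|y-\tilde y\|_{L^\infty}$ and $\int|\tilde\kappa|\,d\tilde y=2$. The functions $\tilde\kappa$ and $\tilde\kappa U^2$ have variation at most $C$, so we may integrate the last two terms by parts. All four terms are thus at most $C\|X-\tilde X\|_{L^\infty}$, and Gronwall's lemma applies.

For the second claim, label by $y+H=\xi$. The monotone functions $H_n(0)$ converge to the continuous function $H(0)$ at every point and at $\pm\infty$, hence uniformly. Thus $X_n(0)\to X(0)$ uniformly. Finally, $|u_n-u|\le\|U_n-U\|_{L^\infty}+\|y_n-y\|_{L^\infty}^{1/2}$.
\end{proof}

Consider now a multipeakon, $u_0=\sum_{j=1}^Nc_je^{-|x-x_j|}$ with $c_j\ne0$ and $\mu_{0,s}=0$, labeled by $y(0,\xi)=\xi$. By \cite{HR2} (see \cite[Section 2]{EK}), $u(t)$ has the same form, with peaks at $y(t,x_j)$, and $\mu_s(t)$ is carried by the points where peaks collide. Collisions occur at a discrete set of times. We call all other times \emph{regular}.

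For $k\in\C\setminus\{0\}$ and $Y=(\phi,\psi)^\top$, consider
\begin{equation}\label{eq:lax}
Y_\xi=\frac1k\begin{pmatrix}\frac12U_\xi&-y_\xi\\[2pt] \frac14\big(H_\xi-(k-U)^2y_\xi\big)&-\frac12U_\xi\end{pmatrix}Y,\qquad
Y_t=\begin{pmatrix}0&1\\V&0\end{pmatrix}Y,
\end{equation}
where $4V=(k-U)^2+U^2-2P$. These equations are compatible, by \eqref{eq:lag} and the identities $P_\xi=Qy_\xi$ and $Q_\xi=(P-\frac12U^2)y_\xi-\frac12H_\xi$. At a regular time we regard $Y$ as a function of $x=y$ and write a prime for the spatial derivative. The first equation then reads
\begin{equation}\label{eq:spec}
\psi=\tfrac12u_x\phi-k\phi',\qquad -\phi''+\tfrac14\phi=\frac{\omega}{2k}\,\phi .
\end{equation}
Let $Y_\pm$ be the solutions of \eqref{eq:lax} with
\[
Y_\pm=e^{\mp(y-kt)/2}\big(1,\pm\tfrac12(k-U)\big)^\top\quad\text{for large }\pm\xi .
\]
This is consistent with the time equation because $2(P\pm Q)=U^2$ there. At regular times, $e^{\pm(x-kt)/2}\phi_\pm$ is a real polynomial in $1/k$ with constant term $1$. The Wronskian $W=\phi_+\phi_-'-\phi_+'\phi_-=\det(Y_-,Y_+)/k$ depends only on $k$.

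Let $k$ lie in the upper half-plane $\C_+$. Put $\mathcal N(Y)=-\im(\bar\phi\psi)/\im k$ and $E(\phi)=|\phi'|^2+\frac14|\phi|^2$. Then
\begin{equation}\label{eq:flux}
\partial_x\mathcal N=E(\phi),\qquad \partial_t\mathcal N=-\tfrac12(\re k-U)|\phi|^2,
\end{equation}
where $\partial_t$ is taken along characteristics. Consequently,
\[
A_-:=\mathcal N(Y_-)=\int_{-\infty}^xE(\phi_-),\qquad A_+:=-\mathcal N(Y_+)=\int_x^\infty E(\phi_+),\qquad |\phi_\pm|^2\le2A_\pm .
\]
Define $m_\pm=\pm\psi_\pm/\phi_\pm$ and $g=\phi_+\phi_-/W$, so that $m_++m_-=k/g$.

For a Herglotz function $f\colon\C_+\to\C_+$ write $[f]=\im f/\im k$. This is a nonnegative constant plus an integral of $|k-s|^{-2}$ against a positive measure on $\R$. Hence
\begin{equation}\label{eq:harn}
[f](k)\le\big(1+|k-k'|/\im k\big)^2[f](k').
\end{equation}
Since $[m_\pm]=A_\pm/|\phi_\pm|^2$, the functions $m_\pm$ are Herglotz. More generally, let $v\in\R^2\setminus\{0\}$ and $\phi^v_\pm=\det(v,Y_\pm)$. A change of coordinates in $SL_2(\R)$ preserves $\mathcal N$ and determinants. So there are Herglotz functions $m^v_\pm$ with
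\begin{equation}\label{eq:v}
\begin{gathered}
[m_\pm^v]=\frac{A_\pm}{|\phi^v_\pm|^2},\qquad g^v:=\frac{\phi_+^v\phi_-^v}{kW}=\frac1{m^v_++m^v_-},\\
[-g^v]=\frac{|\phi^v_+|^2A_-+|\phi^v_-|^2A_+}{|kW|^2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:weyl}
At a regular time there are measures $\rho_\pm\ge0$ of mass at most $1$ and a probability measure $\varrho$, all supported in $[-4,4]$, such that
\[
m_\pm=\frac{k-u}2+\int\frac{d\rho_\pm(s)}{s-k},\qquad g=\int\frac{k}{k-s}\,d\varrho(s).
\]
For $|k|\ge4$ we have $|m_\pm-\frac12(k-u)|\le1/|k|$ and $W\neq0$.
\end{lemma}

\begin{proof}
The function $f=m_--\frac12(k-u)$ vanishes to the left of the peaks and satisfies $k(f'+f)=-\big(f-\frac12(u-u_x)\big)^2$. As $\|u-u_x\|_{L^2}\le1$, this gives
\[
|f(x)|\le|k|^{-1}\big(\sup\nolimits_{(-\infty,x]}|f|+\tfrac12\big)^2 .
\]
For $|k|\ge4$, a continuity argument yields $|f|\le\frac14$, and then $|f|\le1/|k|$. The function $m_+$ is treated symmetrically. The remaining claims follow because $m_\pm$ and $-g/k=-1/(m_++m_-)$ are rational Herglotz functions.
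\end{proof}

We shall work with the quantities
\[
h=\log\frac{A_-}{A_+},\qquad \gamma^2=\frac{|\phi_+|^2A_-+|\phi_-|^2A_+}{|W|^2},\qquad n=\frac{E(\phi_+)A_-+E(\phi_-)A_+}{|W|^2}.
\]
The function $h$ increases from $-\infty$ to $\infty$ in $x$, and $h'=\sum_\pm E(\phi_\pm)/A_\pm$. By \eqref{eq:v},
\begin{equation}\label{eq:gamma}
\gamma^2=|k|^2[-g/k]=\int\frac{|k|^2}{|k-s|^2}\,d\varrho(s).
\end{equation}
We write $\Dz f=(f,f')$, and $\alpha$ for the angle between $k$ and the real axis.

\begin{lemma}\label{lem:point}
At a regular time, for $k\in\C_+$,
\begin{gather}
|g|\le\gamma\le C/\alpha,\qquad A_+A_-\le C|W|^2/\alpha^2,\qquad n\le Ch'/\alpha^2,\label{eq:p1}\\
|\phi_\pm|^2\le2\gamma|W|e^{\mp h/2},\qquad |\phi_\pm|\sqrt{E(\phi_\pm)}\le\gamma\sqrt{h'}\,|W|e^{\mp h/2},\label{eq:p2}\\
|\Dz g|\le C\gamma\sqrt{h'},\qquad |\im\Dz g|\le C\alpha\gamma\sqrt n .\label{eq:p3}
\end{gather}
If $\frac12\le|k/k'|\le2$, then
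\begin{equation}\label{eq:p4}
\gamma(k)\le C\Big(1+\frac{|k-k'|}{\im k}\Big)\gamma(k'),\qquad h'(k)\le C\Big(1+\frac{|k-k'|}{\im k'}\Big)^2h'(k').
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:p1}, use \eqref{eq:gamma} and the identities
\[
\frac{A_+A_-}{|W|^2}=\frac{|k|^2[m_+][m_-]}{|m_++m_-|^2},\qquad n=h'\,\frac{A_+A_-}{|W|^2}.
\]
The bounds \eqref{eq:p2} and the first bound in \eqref{eq:p3} follow from $|\phi_\mp|\sqrt{A_\pm}\le\gamma|W|$, $E(\phi_\pm)\le h'A_\pm$, and $|\phi_\pm|^2\le2A_\pm$.

By \eqref{eq:spec} there is a real $v$ with $\phi^v=k\phi'$. For this $v$,
\begin{equation}\label{eq:nh}
n=\tfrac14\gamma^2+[-g^v],\qquad h'=\sum_\pm\Big(\frac1{4[m_\pm]}+\frac1{|k|^2[m^v_\pm]}\Big).
\end{equation}
Thus \eqref{eq:p4} follows from \eqref{eq:harn}. Also $n\ge\frac14(\gamma^2+1)$, because $-g^v\sim k/4$ at infinity. Lemma \ref{lem:weyl} and the inequality $|s|\le|k|+|k-s|$ then give $|\im g|\le\alpha(\gamma^2+\gamma)\le C\alpha\gamma\sqrt n$. Finally, \eqref{eq:v} applied to $a\phi+bk\phi'$ shows that $\im(a^2g/k+abg'+b^2g^v)\le0$ for all real $a,b$. The discriminant gives $|\im g'|\le2\alpha\gamma\sqrt n$.
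\end{proof}

For two points $p,q$ of spacetime, define
\[
G_-=\frac{\phi_+(p)\phi_-(q)}W,\qquad G_+=\frac{\phi_-(p)\phi_+(q)}W,\qquad B=G_--G_+ .
\]
Then $G_-G_+=g(p)g(q)$. As a function of $q$, $B$ is the first component of the solution of \eqref{eq:lax} that equals $(0,-k)^\top$ at $p$. In particular, $B$ is holomorphic for $k\neq0$.

From now on $t>0$ is regular, $\tau=1+t$, and $p=(t,x)$. We denote by $p_0=(0,\xi)$ the foot of the characteristic through $p$, and we put $\Lambda(k)=\log(2+1/\im k)$.

\begin{lemma}\label{lem:char}
Let $k\in\C_+$ with $|k|\le400$. Let $F=\int_0^t(m_++m_-)\,ds$, integrated along the characteristic from $p_0$ to $p$.
\begin{enumerate}
\item[(i)] $|h(p)-h(p_0)|\le C\tau$, $|\im F|\le C\tau$, and $|\re F|\le C(\tau+\Lambda)$.
\item[(ii)] There is an absolute constant $C_0$ such that, for $|k|\le e^{-C_0\tau}$,
\[
|\phi_+(p)|^2A_-(p_0)+|\phi_-(p)|^2A_+(p_0)\le C|W|^2/\alpha^2 .
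\]
The same holds with $p$ and $p_0$ interchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flux}, $|\partial_t\log A_\pm|\le C$, which bounds the change of $h$. The function $Z=\phi_\pm(m_\pm+i)=\pm\psi_\pm+i\phi_\pm$ satisfies $|Z|^2\ge|\phi_\pm|^2+|\psi_\pm|^2$, so $|\partial_t\log Z|\le C$. Now $\pm m_\pm=\partial_t\log Z-\partial_t\log(m_\pm+i)$. At both endpoints, $m_\pm+i\in\C_+$ and $1\le|m_\pm+i|\le C/\im k$. This proves (i).

Let $q$ move along the characteristic, and put
\[
\mathcal E=\big(|\phi_+(p)|^2A_-(q)+|\phi_-(p)|^2A_+(q)\big)/|W|^2 .
\]
At $q=p$ this equals $\gamma(p)^2$. By \eqref{eq:flux}, $|\partial_t\mathcal E|\le C\big||G_-|^2-|G_+|^2\big|\le C|B|\sqrt{\mathcal E}$. Since $B_{tt}=VB$ with data $(0,-k)$, we have $|B|\le|k|e^{C\tau}$. Hence $\sqrt{\mathcal E}\le\gamma(p)+1$ when $C_0$ is large. The argument is symmetric in the two endpoints.
\end{proof}

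\section{Linearization of the semigroup}

Let $q=(0,z)$. Put $G=G_-$ if $z<\xi$ and $G=G_+$ if $z>\xi$, and define
\begin{equation}\label{eq:IK}
I(x,z)=\frac1{2\pi i}\oint_{|k|=8}G^2\,\frac{dk}k,\qquad K(x,z)=-\frac1{2\pi i}\oint_{|k|=8}GB\,\frac{dk}k .
\end{equation}
Since $g\to1$ at infinity,
\begin{equation}\label{eq:K}
K=\sign(\xi-z)\,(1-I).
\end{equation}
At $z=\xi$, the product $GB$ jumps by $\pm B^2$ and $\partial_x(GB)$ jumps by $\pm2B\partial_xB$. Regarded as a function of $p$, $B$ is the first component of the solution that equals $(0,k)^\top$ at $q$. By the time equation and \eqref{eq:spec}, $B/k$ and $\partial_xB$ are therefore entire when $z=\xi$. So the jumps integrate to zero, and $K$ and $\partial_xK$ are continuous across $z=\xi$.

\begin{lemma}\label{lem:lin}
Let $u^\beta$, $0\le\beta\le1$, be multipeakon solutions with fixed initial positions $x_j$ and with amplitudes $c_j\not\equiv0$ affine in $\beta$. Let $\dot\omega=\partial_\beta\omega^\beta(0)$. For almost every $t>0$ and almost all $a<b$, the integral $\int_a^bu^\beta(t,x)\,dx$ is Lipschitz in $\beta$, and for almost every $\beta$
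\[
\frac d{d\beta}\int_a^bu^\beta(t,x)\,dx=\frac12\int\big(K(b,z)-K(a,z)\big)\,d\dot\omega(z).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cont}, $\beta\mapsto X(t)$ is Lipschitz in $L^\infty$. We have $\int_a^bu\,dx=-\int\Phi(y)\,dU$, where $\Phi'=\mathbf 1_{(a,b)}$, and $U$ has variation at most $CN$. An integration by parts now shows that the integral is Lipschitz in $\beta$.

By Fubini's theorem we may assume that, for almost every $\beta$, the time $t$ is regular and $x\in\{a,b\}$ is not a peak. The coefficients of the polynomials $e^{\pm(x-kt)/2}\phi_\pm(p)$ are then locally Lipschitz in $\beta$. For almost every $\beta$ they are differentiable, those that vanish have vanishing derivative, and all $c_j\neq0$. Fix such a $\beta$, and denote $\partial_\beta$ by a dot. The rational function
\[
\Xi=\frac{\phi_+\dot\phi_--\phi_-\dot\phi_+}W(p)=g\,\partial_\beta\log\frac{\phi_-}{\phi_+}(p)
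\]
is bounded at $k=0$ and is $O(1/k)$ at infinity.

Let $q_*$ lie to the right of all peaks at time $0$, so that $\dot\phi_+(q_*)=0$. Variation of constants in \eqref{eq:spec} gives
\[
\dot W=-\frac1{2k}\int\phi_+\phi_-\,d\dot\omega,\qquad W\dot\phi_-(q_*)=\frac{\phi_+(q_*)}{2k}\int\phi_-^2\,d\dot\omega+\dot W\phi_-(q_*).
\]
Differentiate the identity $WB(p,q_*)=\phi_+(p)\phi_-(q_*)-\phi_-(p)\phi_+(q_*)$ in $\beta$, and multiply by $\phi_+(p)/(W\phi_+(q_*))$. By Cauchy's formula, $\dot B$ is holomorphic for $k\ne0$. Modulo functions holomorphic for $k\neq0$, we obtain
\[
\Xi\equiv\frac{\phi_+(p)\big(\phi_+(p)\dot\phi_-(q_*)-\dot WB(p,q_*)\big)}{W\phi_+(q_*)}=\frac1{2k}\int G_-B\,d\dot\omega\equiv\frac1{2k}\int GB\,d\dot\omega .
\]

The last expression is also bounded at $k=0$. Indeed, let $z=x_j$ and let $k\to0$ along the imaginary axis. By Lemma \ref{lem:char}(ii), $G$ is bounded in $H^1$ near $x_j$ as a function of $z$. It solves $f''=f/4$ on either side of $x_j$, so its one-sided derivatives are bounded. They differ by $c_jG/k$, whence $G=O(k)$. The same argument, applied to the Green's function with pole at $x_j$, gives $g(q)=O(k)$. Thus $GB=\pm(G^2-g(p)g(q))=O(k)$.

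It follows that $\Xi-\frac1{2k}\int GB\,d\dot\omega$ is entire. Integrating over $|k|=8$, we find that the coefficient of $1/k$ in $\partial_\beta\log(\phi_-/\phi_+)(p)$ at infinity is $-\frac12\int K\,d\dot\omega$. It remains to integrate $\partial_x\log(\phi_-/\phi_+)=1/g=1-u/k+O(k^{-2})$ from $a$ to $b$.
\end{proof}

\section{The transition between $G_-$ and $G_+$}

Let $q=(0,z)$ with $z>\xi$, and put
\[
\Delta(k)=h(q)-h(p),\qquad \sigma_0=\tfrac1{200},\qquad \theta=\sigma_0/\tau .
\]
The sign of $\Delta$ will decide which of $G_\pm$ we use. By Lemma \ref{lem:char},
\begin{equation}\label{eq:lowD}
\Delta\ge-C\tau\qquad(|k|\le400).
\end{equation}
Let $k(r,\alpha)$ stand for either $re^{i\alpha}$ or $re^{i(\pi-\alpha)}$, with the same choice throughout a statement. Let $r_0$ satisfy $e^{-C\tau}\le r_0\le1$.

\begin{proposition}\label{prop:key}
Suppose that $\Delta(k_1)=0$, where $k_1=k(r_1,\theta)$ and $r_0\le r_1\le8$. If $\theta\le\sigma\le\sigma_0$, then
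\[
|\Delta(k(r,\alpha))|\le C\,\frac{\sigma^2}{\theta\alpha}\qquad\text{for }|\log(r/r_1)|\le4\sigma,\quad0<\alpha\le4\sigma .
\]
\end{proposition}

\begin{proof}
Write $\Sigma_R=\{k\in\C_+:|k-k(r_1,0)|<R\}$ and $\rho=10\sigma r_1$. The points in the statement lie in $\Sigma_\rho$, and $4\rho\le r_1/5$.

\emph{Step 1: an analytic substitute for $\Delta$.} At $k=k_1$, and at either of the points $p$ and $q$,
\[
\mathcal N(aY_++bY_-)/A_+=e^h|b|^2-|a|^2+\re(\bar ab\,\kappa),
\]
with the same $h$ and possibly different $\kappa\in\C$. Choose $\arg(\bar ab)$ so that the two expressions agree, and then $|b/a|$ so that they vanish. The resulting solution is proportional to a real unit vector $v$ at $p$, and to a real unit vector $\tilde v$ at $q$.

For any $k\neq0$, let $Y$ be the solution with $Y(p)=v$, and put $\mathcal B(k)=\det(\tilde v,Y(q))$. This function is holomorphic, real on the real axis, and vanishes at $k_1$. Expanding $Y$ in terms of $Y_\pm$ gives, on $\C_+$,
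\[
\mathcal B=2\zeta\sinh\frac w2,\qquad e^w=\frac{\phi^v_+(p)\phi^{\tilde v}_-(q)}{\phi^v_-(p)\phi^{\tilde v}_+(q)},\qquad \zeta^2=g^v(p)g^{\tilde v}(q).
\]
By \eqref{eq:v}, $\zeta$ is never real, and
\begin{equation}\label{eq:Dw}
\Delta=2\re w+\log\frac{[m_-^{\tilde v}(q)]\,[m_+^v(p)]}{[m_+^{\tilde v}(q)]\,[m_-^v(p)]}.
\end{equation}
The function $e^{w-tk}$ is rational, with only real zeros and poles. Hence $\im w-t\im k$ is bounded on $\C_+$ (no uniform bound is claimed).

Since $\partial_t\log(\phi_+/\phi_-)=m_++m_-$, we can choose the branch of $w$ so that
\[
w=F+S+\mathcal R,\qquad S=\int_\xi^z\frac{dx'}{g(0,x')} .
\]
Here $\mathcal R$ is a signed sum of logarithms of the four functions $\pm v_1m_\pm(p)-v_2$ and $\pm\tilde v_1m_\pm(q)-\tilde v_2$. Each of them takes values in a half-plane. For $|k|\le400$, Lemma \ref{lem:weyl} places its modulus between $c(\im k)^2$ and $C/\im k$. Using also Lemma \ref{lem:char}, \eqref{eq:lowD}, and \eqref{eq:Dw}, we obtain for $|k|\le400$
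\begin{equation}\label{eq:w}
\begin{gathered}
\im(kS)\ge0,\qquad|\im(F+\mathcal R)|\le C\tau,\\
|\re(F+\mathcal R)|\le C(\tau+\Lambda),\qquad \re w\ge-C(\tau+\Lambda).
\end{gathered}
\end{equation}

\emph{Step 2: paths from the zeros.} At a zero of $\mathcal B$ in $\C_+$ we have $w=2\pi ij$ for an integer $j$, which we call its \emph{index}. Starting from this zero, take maximal lifts under $\mathcal B$ of the two rays $\pm i[0,\infty)$. The lifts cannot meet the real axis, and each tends to $0$ or to $\infty$. Away from the starting point,
\[
\re\sinh(w/2)=\sinh(\tfrac12\re w)\cos(\tfrac12\im w)
\]
does not vanish on them, and it has opposite signs on the two. We thus obtain a simple curve $\Gamma=\Gamma^-\cup\Gamma^+$ in $\C_+$ with
\begin{equation}\label{eq:path}
|\im w-2\pi j|<\pi\ \text{ on }\Gamma,\qquad \pm\re w\ge0\ \text{ on }\Gamma^\pm .
\end{equation}
Curves with different indices are disjoint. If $\Gamma^\pm$ tends to $\infty$, then $\im k$ stays bounded on it and $\re k\to\pm\infty$. Near $-\infty$ we have $t\im k=\im w+\text{const}+o(1)$. So a curve of index $j'\ge j+2$ lies there above one of index $j$.

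Near $k=0$, $e^w$ behaves like a multiple of $k^{-\nu}$, and $\nu\ge-C$ by \eqref{eq:w}. If $\nu>0$, no $\Gamma^-$ tends to $0$. If $\nu\le0$, the limit values of $\im w$ at $0$ lie in an interval of length $C$. After discarding at most $C$ indices, we may therefore assume that every $\Gamma^-$ tends to $-\infty$. We say that $\Gamma$ is of type A if $\Gamma^+$ tends to $+\infty$, and of type B if it tends to $0$.

The remaining zeros with $|k|\le12$ have $|j|\le C\tau$. To see this, choose $R\in\{16,80,400\}$ such that neither $|v_2/v_1|$ nor $|\tilde v_2/\tilde v_1|$ lies in $[R/4,R]$. On $|k|=R$, Lemma \ref{lem:weyl} gives $|F+\mathcal R|\le C\tau$ and $|S|\le2\re S$. Where $\Gamma^-$ crosses this circle we have $\re w\le0$, and hence $|w|\le C\tau$.

\emph{Step 3: the zeros in $\Sigma_{4\rho}$ have at most $C\sigma/\theta$ different indices.} Take two such zeros, with curves $\Gamma,\Gamma'$ of the same type and indices $j$ and $j'\ge j+2$. It suffices to show that $j'-j\le C\tau\sigma$.

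For type A, the curve $\Gamma'$ lies in the domain above $\Gamma$. There the bounded harmonic function $\im w-t\im k$ is at most $2\pi j+\pi$, by the Phragm\'en--Lindel\"of principle. Evaluating it at the second zero gives the claim.

A curve of type B divides $\C_+$ into a left part, adjacent to the negative axis, and a right part, adjacent to the positive axis. By Step 2, $\Gamma'$ lies to the right of $\Gamma$. If $\re k_1<0$, let $\Omega$ be the right part for $\Gamma$ and let $j_0=j$. If $\re k_1>0$, let $\Omega$ be the left part for $\Gamma'$ and let $j_0=j'$. In both cases $\Omega$ contains the other zero $k_2$, and $\overline\Omega$ does not meet the diameter of $\Sigma_{r_1/2}$. Consider the harmonic function
\[
\Psi=-\im\big(k(w-2\pi ij_0)\big)=-\re k\,(\im w-2\pi j_0)-\im k\,\re w .
\]
In $\Sigma_{r_1/2}$ we have $\Lambda\im k\le C(\tau\im k+r_1)$, because $r_1\ge e^{-C\tau}$. So \eqref{eq:w} and $|j_0|\le C\tau$ give $\Psi\le C\tau r_1$ throughout $\Sigma_{r_1/2}$. On $\partial\Omega\cap\Sigma_{r_1/2}$, \eqref{eq:w} and \eqref{eq:path} give the better bound $\Psi\le Cr_1+C\tau\im k$. The harmonic measure of the semicircle in $\Sigma_{r_1/2}$, seen from $k_2$, is at most $C\im k_2/r_1$. The maximum principle in $\Omega\cap\Sigma_{r_1/2}$ therefore yields
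\[
2\pi|\re k_2|\,(j'-j)=\Psi(k_2)\le Cr_1+C\tau\im k_2\le C\tau\sigma r_1 .
\]

\emph{Step 4: conclusion.} We need an elementary fact. Suppose that a positive harmonic function on $\Sigma_{4\rho}$ is at least $1$ on a path from $\Sigma_\rho$ to the outer semicircle. Then it is at least $c\im k/\rho$ on $\Sigma_\rho$. Indeed, in the half-annulus $\Sigma_{3\rho}\setminus\overline{\Sigma_\rho}$ the path contains the point $k(r_1,0)+2i\rho$ or separates it from one of the two real boundary segments. At that point the function dominates the harmonic measure of this segment, and Harnack's inequality in the half-disc finishes the argument.

By Step 3 there are integers $L\le C\sigma/\theta$ and $j_*$ such that no zero in $\Sigma_{4\rho}$ has index congruent to $j_*$ modulo $L$. Hence $f=\exp((w-2\pi ij_*)/L)$ omits $0$ and $1$ in $\Sigma_{4\rho}$.

Let $\lambda\colon\C_+\to\C\setminus\{0,1\}$ be the modular covering map \cite[Chapter 7]{A}. It has period $2$, satisfies $\lambda(\varphi)\sim16e^{i\pi\varphi}$ as $\im\varphi\to\infty$, and takes values in $(0,1)$ on the lines $\re\varphi\in2\mathbb Z$. Given $k\in\Sigma_\rho$, write $f=1/\lambda(\varphi)$ with $\varphi\colon\Sigma_{4\rho}\to\C_+$ holomorphic and $\pi\im\varphi(k)\ge\log|f(k)|-C$. Follow the path $\Gamma^-$ from $k_1$ until it leaves $\Sigma_{4\rho}$. On it $|\lambda(\varphi)|\ge1$, so $\varphi$ avoids those lines and $\im\varphi\le C$. After a translation by an even integer, $|\varphi|\le C$ on the path. The elementary fact, applied to $\im\big(-1/(\varphi+i)\big)$, gives $|\varphi(k)|\le C\rho/\im k$.

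The same argument applies to $1/f$ and $\Gamma^+$. Therefore $|\re w|\le CL\rho/\im k$ on $\Sigma_\rho$. Finally, the logarithm in \eqref{eq:Dw} vanishes at $k_1$. By \eqref{eq:harn} it is $O(\log(2+\sigma/\alpha+\sigma/\theta))$ at $k(r,\alpha)$.
\end{proof}

\section{Stability of the linearized semigroup}

In this section $\Dz$ acts in the variable $z$, and derivatives of $I$ are taken pointwise off the curve $z=\xi$. We use the following case of Domar's theorem \cite{Do}: \emph{if $f$ is subharmonic in the square $|a|,|b|<3$ and $f(a+ib)\le C(1+1/|b|)$, then $f\le C'$ for $|a|,|b|\le1$, where $C'$ depends only on $C$.}

\begin{proposition}\label{prop:kernel}
For every multipeakon with energy at most $1$ and every regular $t>0$:
\begin{enumerate}
\item[(i)] $\|\Dz I(x,\cdot)\|_{L^2}\le C\tau$ for all $x$;
\item[(ii)] $\|\partial_xI(\cdot,z)\|_{L^2}\le C\tau$ for all $z$;
\item[(iii)] the integral operator with kernel $|\partial_x\Dz I|$ has norm at most $C\tau^2$ on $L^2(\R)$.
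\end{enumerate}
\end{proposition}

\begin{proof}
The symmetry $u\mapsto u(t-\cdot,-\cdot)$ turns $I(x,z)$ into $I(-z,-x)$, so (ii) follows from (i). By the symmetry $u(s,x)\mapsto-u(s,-x)$, $k\mapsto-k$, it suffices to consider $z>\xi$. We first prove (i). Let $\varrho$ be the measure of Lemma \ref{lem:weyl} at $p$.

\emph{Step 1: the contour.} Choose $r_0=8e^{-N_0\theta}$, with $N_0$ an integer, such that $e^{-C\tau}\le r_0\le\frac12e^{-C_0\tau}$ and
\begin{equation}\label{eq:r0}
\varrho\big(\{s:r_0/e\le|s|\le er_0\}\big)\le1/\tau .
\end{equation}
This is possible because the range contains $\lceil\tau\rceil$ disjoint windows of this kind. Let $\mathcal C$ be the path from $8$ to $-8$ made of two \emph{outer arcs} of $|k|=8$ with $\alpha\le\theta$, the two \emph{rays} $k(r,\theta)$ with $r_0\le r\le8$, and the \emph{inner arc} of $|k|=r_0$ that joins them in $\C_+$. Then $I=\frac1\pi\im\int_{\mathcal C}G_+^2\,dk/k$. By \eqref{eq:gamma}, at any point of spacetime with regular time,
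\begin{equation}\label{eq:gint}
\int_{\rm rays}\gamma^2\,\frac{dr}r\le C\Big(\frac1\theta+\log\frac8{r_0}\Big)\le C\tau .
\end{equation}

On each ray let $k^{(l)}=k(r_0e^{l\theta},\theta)$ for $0\le l\le N_0$. Define $\chi=\mathbf 1_{\{\Delta(k^{(l)})<0\}}$ between $k^{(l)}$ and $k^{(l+1)}$. On the outer arcs use the same formula with $l=N_0$, and on the inner arc put $\chi=0$. We have
\[
G_+^2=\big((1-\chi)G_+^2-\chi G_-^2\big)+\chi B^2+2\chi\,g(p)g(q).
\]
We insert this identity after differentiating under the integral sign, so that $\chi$ is never differentiated. Accordingly $\Dz I=I_1+I_2+I_3$.

\emph{Step 2: the arcs.} For $6\le|k|\le10$, Lemma \ref{lem:weyl} gives $|1/g-1|\le\frac14$, $c\le[m_\pm]\le C$, and $|\phi_\pm'/\phi_\pm|\le C(1+|u_x|)$. The function $w_0=F+S$ is holomorphic there, and
\begin{gather*}
G_\mp^2=g(p)g(q)e^{\pm w_0},\qquad\Delta=2\re w_0+O(1),\\
|w_0|\le C(\tau+z-\xi),\qquad\re w_0\ge\tfrac34(z-\xi)-C\tau .
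\end{gather*}
If $z-\xi$ exceeds a large multiple of $\tau$, then $\chi=0$ on the outer arcs and $|G_+|^2\le Ce^{-(z-\xi)/2}$. Otherwise $w_0$ varies by $O(1)$ along each outer arc. In both cases the integrands of $I_1$ and $I_3$ on these arcs are at most
\begin{equation}\label{eq:outer}
C\big(1+|u_x(q)|\big)e^{-(z-\xi)/(2\tau)},
\end{equation}
which has $L^2$ norm at most $C\sqrt\tau$.

On the inner arc, Lemma \ref{lem:char}(ii) gives $\|\Dz(G_+^2)\|_{L^2(\xi,\infty)}\le C\int_\xi^\infty E(G_+)\le C\alpha^{-2}$. This arc therefore contributes at most $C/\theta$.

\emph{Step 3: $I_1$ and $I_2$.} Put $\mathfrak m=\gamma(p)\gamma(q)\sqrt{h'(q)}$. By Lemma \ref{lem:point},
\begin{equation}\label{eq:maj}
|\Dz(G_\mp^2)|\le C\mathfrak m\,e^{\pm\Delta/2},\qquad |g(p)\Dz g(q)|\le C\mathfrak m,\qquad|\Dz(B^2)|\le C\mathfrak m\,e^{|\Delta|/2}.
\end{equation}
If $\chi\ne\mathbf 1_{\{\Delta<0\}}$ at a point of a ray, then $\Delta$ has a zero within logarithmic distance $\theta$. Proposition \ref{prop:key} with $\sigma=\theta$ gives $|\Delta|\le C$ at that point. So the rays contribute to $I_1$ at most a constant times
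\[
\mathcal M(z)=\int_{\rm rays}\mathfrak m\,e^{-|\Delta|/2}\,\frac{dr}r .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:gint}, and $\partial_z\Delta=h'(q)$,
\[
\|\mathcal M\|_{L^2}^2\le C\tau\int_{\rm rays}\gamma(p)^2\int h'(q)e^{-|\Delta|}\,dz\,\frac{dr}r\le C\tau^2 .
\]

Near each real half-axis, $\Dz(B^2)/k$ has a primitive that is real on that half-axis. Therefore $|I_2|$ is at most the sum, over the jump points $k^{(l)}$ of $\chi$, of
\[
\theta\max_{0\le\alpha\le\theta}\big|\Dz(B^2)\big(k(|k^{(l)}|,\alpha)\big)\big| .
\]
At a jump with $l\ge1$, $\Delta$ vanishes between $k^{(l-1)}$ and $k^{(l)}$. Proposition \ref{prop:key}, \eqref{eq:maj}, and \eqref{eq:p4} give
\[
\log\big(|\Dz(B^2)|/\mathfrak m(k^{(l)})\big)\le C(1+\theta/|\alpha|)\quad\text{for }\big|\log(r/|k^{(l)}|)\big|<3\theta,\quad0<|\alpha|<3\theta .
\]
The left side is subharmonic across the real axis. By Domar's theorem in the variable $\log k$, this jump contributes at most $C\theta\,\mathfrak m(k^{(l)})$. Between $k^{(l-1)}$ and $k^{(l)}$ we have $|\Delta|\le C$ and $\mathfrak m\ge c\,\mathfrak m(k^{(l)})$. So all these jumps together contribute at most $C\mathcal M$.

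A jump at $k^{(0)}$ occurs when $\xi<z<\eta$, where $\eta$ is the value of $z$ for which $\Delta(k^{(0)})=0$. Apply Proposition \ref{prop:key} to the point $(0,\eta)$. Together with \eqref{eq:p1}, \eqref{eq:p2}, and Lemma \ref{lem:char}(ii), it gives, in the corresponding square,
\[
\|\Dz(B^2)\|_{L^2(\xi,\eta)}\le C\int_{-\infty}^\eta E(G_-)+C\int_\xi^\infty E(G_+)\le C\alpha^{-2}e^{C\theta/|\alpha|}.
\]
The logarithm of the left side is subharmonic, so Domar's theorem bounds this norm by $C\theta^{-2}$. This jump contributes at most $C/\theta$.

\emph{Step 4: $I_3$.} By Lemma \ref{lem:weyl}, each ray contributes a constant multiple of $\int\mathcal J_s\,d\varrho(s)$, where
\[
\mathcal J_s(z)=\int_{\rm ray}\chi\,\im\Big(\frac k{k-s}\,\Dz g(q)\Big)\frac{dr}r .
\]
Fix $s$, and cut the ray into pieces $\mathcal S$, each with a size $\sigma$ and a point $k_{\mathcal S}$, as follows.
\begin{itemize}
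\item If $s$ has the sign of $\re k$, cut the part $|\log(r/|s|)|\le\sigma_0$ into \emph{near} pieces $\sigma/2<|\log(r/|s|)|\le\sigma$, with $\sigma=2^{-i}\sigma_0\ge\theta$. The last piece includes the center. Put $k_{\mathcal S}=k(|s|,\sigma)$.
\item Cut the rest into at most $C\tau$ \emph{far} pieces of logarithmic length at most $\sigma_0$. Put $\sigma=\sigma_0$ and $k_{\mathcal S}=k(r,\sigma_0)$, where $r$ is the modulus of a point of the piece.
\end{itemize}
On $\mathcal S$ we have $|k/(k-s)|\le C/\sigma$ and $|\im(k/(k-s))|\le C\theta/\sigma^2$. By \eqref{eq:p3},
\[
\Big|\im\Big(\frac k{k-s}\,\Dz g\Big)\Big|\le C\theta\gamma\big(\sigma^{-1}\sqrt n+\sigma^{-2}\sqrt{h'}\big),
\]
with all quantities evaluated at $q$. For every real $s'$,
\[
\int_{\mathcal S}|k-s'|^{-2}\,\frac{dr}r\le C\sigma^2\theta^{-1}|k_{\mathcal S}-s'|^{-2}.
\]
In view of \eqref{eq:gamma}, \eqref{eq:nh}, and \eqref{eq:p1}, this gives $\int_{\mathcal S}n\,dr/r\le C\sigma^2\theta^{-1}n(k_{\mathcal S})\le C\theta^{-1}h'(k_{\mathcal S})$. By \eqref{eq:p4}, $h'\le Ch'(k_{\mathcal S})$ on $\mathcal S$.

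Suppose now that $\chi$ is replaced by a function of modulus at most $1$ which, for $k\in\mathcal S$, vanishes unless $z$ lies in a set $Z_{\mathcal S}$. The Cauchy--Schwarz inequality and \eqref{eq:gint} show that the resulting integral has squared $L^2$ norm at most
\begin{equation}\label{eq:sum}
C\sum_{\mathcal S}\sigma^{-2}\int_{Z_{\mathcal S}}h'(k_{\mathcal S})\,dz .
\end{equation}

If $\chi=1$ somewhere on $\mathcal S$, then $z$ lies between $\xi$ and the zero of $z\mapsto\Delta(k^{(l)})$ for an adjacent grid point $k^{(l)}$. Proposition \ref{prop:key} at that zero, together with \eqref{eq:lowD}, gives $|\Delta(k(|k_{\mathcal S}|,\sigma_0))|\le C\tau$. So for $\chi$ itself, using \eqref{eq:p4} on the near pieces,
\begin{equation}\label{eq:len}
\int_{Z_{\mathcal S}}h'(k_{\mathcal S})\,dz\le C\tau .
\end{equation}
The far pieces therefore contribute at most $C\tau^2$ to \eqref{eq:sum}, and $\|\mathcal J_s\|_{L^2}\le C\tau^{3/2}$ for every $s$. By \eqref{eq:r0}, the last bound suffices for $r_0/e\le|s|\le er_0$. For $|s|<r_0/e$ there are no near pieces.

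It remains to treat the near pieces for $|s|>er_0$. Put $\chi_s=\mathbf 1_{\{\Delta(k(|s|,\theta))<0\}}$, and write $\chi=(\chi-\chi_s)+\chi_s$ on these pieces. If $\chi\ne\chi_s$ somewhere on $\mathcal S$, then $\Delta$ vanishes on the ray within logarithmic distance $2\sigma$ of $|s|$. Proposition \ref{prop:key} gives $|\Delta(k_{\mathcal S})|\le C\sigma/\theta$. For $\chi-\chi_s$, the sum \eqref{eq:sum} is thus at most $C\sum_\sigma(\sigma\theta)^{-1}\le C\tau^2$.

The term with $\chi_s$ is $\chi_s\im\int\Dz g\,dk/(k-s)$, taken over the near part of the ray. Deform this segment into the other three sides of the box $|\log(r/|s|)|\le\sigma_0$, $\theta\le\alpha\le\sigma_0$. There $|k-s|\ge c|k|$ and $|\Dz g|\le C\alpha^{-1}h'(k(|s|,\sigma_0))^{1/2}$. As in \eqref{eq:len}, this term has $L^2$ norm at most $C\sqrt\tau\log(1/\theta)\le C\tau$. This proves (i).

\emph{Step 5: proof of} (iii). Choose $r_0$ independently of $x$; condition \eqref{eq:r0} is not needed here. Use the same decomposition for $\partial_x\Dz I$. By Lemma \ref{lem:point}, the bounds \eqref{eq:maj} hold for the $x$-derivatives, with $\mathfrak m$ replaced by $\mathfrak m\sqrt{h'(p)}$. Where $\chi=1$ on the rays, $-C\tau\le\Delta\le C$. The rays and the jumps with $l\ge1$ therefore contribute at most
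\[
C\int_{\rm rays}\gamma(p)\gamma(q)\sqrt{h'(p)h'(q)}\;e^{-|h(q)-h(p)|/(2\tau)}\,\frac{dr}r .
\]
For fixed $k$, the kernel $\sqrt{h'(p)h'(q)}\,e^{-|h(q)-h(p)|/(2\tau)}$ is unitarily equivalent to a convolution of norm $4\tau$. By \eqref{eq:gint} and the Cauchy--Schwarz inequality, the whole expression has operator norm at most $C\tau^2$.

On the outer arcs, \eqref{eq:outer} acquires a factor $1+|u_x(p)|$. Since $|x-\xi|\le t$, Schur's test bounds the norm by $C\tau$.

For $|k|\le2r_0$ we use $|\partial_x\Dz(G_+^2)|\le C|\partial_xG_+|\sqrt{E(G_+)}$. By both forms of Lemma \ref{lem:char}(ii), the integrals $\int E(G_+)\,dz$ and $\int|\partial_xG_+|^2dx$ over $\{z>\xi\}$ are at most $C\alpha^{-2}$. By Schur's test this kernel has norm at most $C\alpha^{-2}$, and the inner arc contributes at most $C\tau$.

Finally, consider the jump at $k^{(0)}$. On the set $\{\xi<z<\eta\}$ we have $-C\tau\le\Delta\le C\theta/|\alpha|$ in the square used in Step 3. The restriction of $|\partial_x\Dz(B^2)|$ to this set thus has norm at most $C\tau\alpha^{-2}e^{C\theta/|\alpha|}$. Its pairing with bounded nonnegative test functions of compact support has a subharmonic logarithm. By Domar's theorem the norm is at most $C\tau\theta^{-2}$, and this jump contributes at most $C\tau^2$.
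\end{proof}

\section{Lipschitz metric for the semigroup $T_t$}\label{sec:metric}

We return to general data and general energy.

\begin{theorem}\label{th:main}
Let $(u,\mu)$ and $(\tilde u,\tilde\mu)$ be conservative solutions with data in $\D^M$, and let $\delta$ be given by \eqref{eq:delta}. For all $t\ge0$ and all bounded intervals $J$,
\begin{align}
\Big|\int_J(u-\tilde u)(t,x)\,dx\Big|&\le C\big(1+\sqrt M\,t+|J|^{1/2}\big)\,\delta,\label{eq:a}\\
\|(u-\tilde u)(t)\|_{L^2}&\le C(1+\sqrt M\,t)^2\,\delta .\label{eq:b}
\end{align}
If $\mu_{0,s}=\tilde\mu_{0,s}$ and $\omega_0-\tilde\omega_0$ is a finite measure, then also
\begin{equation}\label{eq:c}
\|(u-\tilde u)(t)\|_{L^2}\le C(1+\sqrt M\,t)\,|\omega_0-\tilde\omega_0|(\R).
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that both data are multipeakons. By scaling we may take $M=1$. Join the data by a segment. The energy is at most $1$ along it, and Lemma \ref{lem:lin} applies with $\dot\omega=\tilde\omega_0-\omega_0$. For $f\in H^1$ we have $\int f\,d\dot\omega=\langle f,\tilde u_0-u_0\rangle_{H^1}$.

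The feet of the characteristics through $(t,a)$ and $(t,b)$ are at most $b-a+2t$ apart. By \eqref{eq:K}, the continuity of $K$, and Proposition \ref{prop:kernel}(i),
\[
\|K(b,\cdot)-K(a,\cdot)\|_{H^1}\le C\big(\tau+(b-a)^{1/2}\big).
\]
Integration in $\beta$ gives \eqref{eq:a} for almost all $t,a,b$. For a step function $f$ with generic jump points, Lemma \ref{lem:lin} gives
\[
\frac d{d\beta}\int fu^\beta\,dx=\frac12\iint f(x)\,\partial_xK(x,z)\,d\dot\omega(z)\,dx .
\]
Since $\partial_xK$ is continuous in $z$, parts (iii) and (ii) of Proposition \ref{prop:kernel} yield \eqref{eq:b} and \eqref{eq:c}, respectively. The exceptional values of $t,a,b$ are removed by continuity and Fatou's lemma.

Multipeakons are dense in $H^1$. Moreover, a finite measure is the limit in $H^{-1}$ of finitely supported measures of no larger total variation. Lemma \ref{lem:cont} and Fatou's lemma therefore extend the three estimates to all data without singular part.

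In the general case, mollify $\mu_{0,s}$ and $\tilde\mu_{0,s}$ with a common approximate identity, obtaining densities $\sigma_n$ and $\tilde\sigma_n$. By the Cauchy--Schwarz inequality, this does not increase the Hellinger distance. Choose $f_n,\tilde f_n\in C_c^\infty$ within $1/n$ of $\sqrt{\sigma_n},\sqrt{\tilde\sigma_n}$ in $L^2$, with $f_n=\tilde f_n$ if the singular parts agree. Put
\[
u_{0,n}=u_0+\sqrt2\,f_n\frac{\sin(N_nx)}{N_n},\qquad \tilde u_{0,n}=\tilde u_0+\sqrt2\,\tilde f_n\frac{\sin(N_nx)}{N_n}.
\]
If $N_n\to\infty$ fast enough, these functions converge uniformly to $u_0$ and $\tilde u_0$. Their energy measures converge narrowly to $\mu_0$ and $\tilde\mu_0$, and $\limsup\|u_{0,n}-\tilde u_{0,n}\|_{H^1}\le\delta$. We conclude by Lemma \ref{lem:cont}.
\end{proof}

Let $\|f\|_*=\sup|\int_Jf\,dx|$, where the supremum is over intervals with $|J|\le1$.

\begin{definition}
For $\mathsf a,\tilde{\mathsf a}\in\D$, with corresponding solutions $u$ and $\tilde u$, let
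\[
d_*(\mathsf a,\tilde{\mathsf a})=\sup_{s\ge0}\frac{\|u(s)-\tilde u(s)\|_*}{1+s}.
\]
\end{definition}

\begin{theorem}\label{th:metric}
The function $d_*$ is a metric on $\D$, and for all $t\ge0$
\begin{equation}\label{eq:lip}
d_*(T_t\mathsf a,T_t\tilde{\mathsf a})\le(1+t)\,d_*(\mathsf a,\tilde{\mathsf a}).
\end{equation}
On $\D^M$ it satisfies
\begin{equation}\label{eq:sand}
\|u_0-\tilde u_0\|_*\le d_*(\mathsf a,\tilde{\mathsf a})\le C(1+\sqrt M)\,\delta .
\end{equation}
The linear rate is optimal. Namely, let $M>0$, and let $d$ be any metric on $\D^M$ that lies between positive multiples of $\|u_0-\tilde u_0\|_*$ and $\delta$. Then the Lipschitz constant of $T_t$ with respect to $d$ is bounded below by a positive multiple of $1+t$.
\end{theorem}

\begin{proof}
The supremum is finite because the energy is conserved. Symmetry and the triangle inequality are clear, and Proposition \ref{prop:top} below shows that $d_*$ separates points. The estimate \eqref{eq:lip} follows from $1+s+t\le(1+s)(1+t)$, and \eqref{eq:sand} follows from \eqref{eq:a}.

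For optimality, take the peakons $u^b=be^{-|x-bt|}$, and let $b$ increase to $a=\sqrt{M/2}$. Then $\delta=\sqrt2\,(a-b)$, while
\[
\frac d{db}\Big|_{b=a}\int_{at}^{at+1}u^b(t,x)\,dx=(1-e^{-1})(1+at).\qedhere
\]
\end{proof}

\begin{remark}\upshape
The same peakons show that the growth in \eqref{eq:c} is optimal, since $\|\partial_bu^b(t)\|_{L^2}^2=1+b^2t^2$. For \eqref{eq:b} they give only a linear lower bound. The best exponent there lies between $1$ and $2$, and we have not determined it.
\end{remark}

\section{The topology on $\D$}\label{sec:top}

For $0<l\le1$ we have $|f(x)|\le l^{-1}\|f\|_*+\sqrt l\,\|f\|_{H^1}$. Optimizing in $l$ gives $\|f\|_{L^\infty}\le2\|f\|_*^{1/3}\|f\|_{H^1}^{2/3}$. Hence \eqref{eq:a} implies
\[
\|(u-\tilde u)(t)\|_{L^\infty}\le CM^{1/3}\big((1+\sqrt M\,t)\,\delta\big)^{1/3}.
\]
This is the uniform closeness for times $o(1/\delta)$ announced in the introduction.

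\begin{proposition}\label{prop:top}
Let $(u_n,\mu_n)$ and $(u,\mu)$ belong to $\D^M$. If $u_n\to u$ uniformly and $\mu_n\to\mu$ narrowly, then $d_*((u_n,\mu_n),(u,\mu))\to0$. Conversely, convergence in $d_*$ implies that $u_n\to u$ uniformly and $\mu_n\overset{*}{\rightharpoonup}\mu$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:cont}, because times $s\ge T$ contribute at most $C\sqrt M/(1+T)$ to $d_*$.

For the converse, the interpolation inequality above shows that the solutions $u_n$ converge to $u$ uniformly on each strip $[0,T]\times\R$. By \eqref{eq:CH},
\[
\mu_x=-2(1-\partial_x^2)\big(u_t+\tfrac12(u^2)_x\big)-(u^2)_x .
\]
Therefore $\partial_x\int_0^s\mu_n\,dt\to\partial_x\int_0^s\mu\,dt$ in the sense of distributions, for every $s>0$. A finite measure on $\R$ is determined by its derivative, so $\int_0^s\mu_n\,dt\overset{*}{\rightharpoonup}\int_0^s\mu\,dt$. For $f\in C_c^\infty$, the second equation in \eqref{eq:CH} bounds $\frac d{dt}\int f\,d\mu_n$ uniformly in $n$ and $t$. Dividing by $s$ and letting $s\to0$, we obtain $\int f\,d\mu_n(0)\to\int f\,d\mu(0)$.
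\end{proof}

\end{document}
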